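\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\par\noindent\textit{Proof of the claim. }}{\hfill$\Diamond$\par\medskip}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\cG}{\mathcal G}

\title{\bfseries Coloring even-hole-free graphs with no short odd holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{hole} is an induced cycle with at least four vertices, and a \emph{cap} is a hole together with a vertex whose neighbors on it are the two ends of an edge. Let $G$ be an even-hole-free graph with no odd hole of length at most $2q-1$. Liu, Sun, and Wang, and also Deng and Zhu, proved that $\chi(G)\le\lceil\frac{2q+1}{2q}\omega(G)\rceil$ if $q\ge3$ and $G$ is cap-free. When caps are allowed, the best previous bound was $2\omega(G)-1$. We prove that
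\[
\chi(G)\le\omega(G)+\ceil{\frac{\omega(G)}{q-9}}
\]
for $q\ge10$, with no assumption on caps. The second term is optimal up to a factor $2+o(1)$. We also show that the cap-free bound itself fails in the presence of caps for every odd $q\ge3$. Finally, for cap-free graphs and all $q\ge3$, we strengthen the sharp bound $\lceil\frac{2q+1}{2q}\omega(G)\rceil$ from the chromatic number to the list chromatic number.
\end{abstract}

\section{Introduction}

Graphs are finite, and they are simple unless called multigraphs. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$, and $[k]$ for $\{1,\ldots,k\}$. Colorings are always proper. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $k$ such that $G$ can be colored from every assignment of lists of size $k$ to its vertices. Thus $\omega(G)\le\chi(G)\le\chi_\ell(G)$.

A graph is \emph{$H$-free} if no induced subgraph of it is isomorphic to $H$. A \emph{hole} is an induced cycle with at least four vertices. Graphs without holes are \emph{chordal} and satisfy $\chi=\omega$. It is natural to ask how far $\chi$ can exceed $\omega$ when only some hole lengths are excluded. For even-hole-free graphs, Chudnovsky and Seymour~\cite{CS} proved that some vertex has a neighborhood that is the union of two cliques, and hence $\chi\le2\omega-1$. A much smaller bound has been conjectured.

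\begin{conjecture}[Huang--Zhou--Chang~\cite{HZC}]\label{conj}
If $G$ is even-hole-free, then $\chi(G)\le\ceil{\frac54\omega(G)}$.
\end{conjecture}

Progress has come from excluding one more graph. The conjecture holds for graphs with no induced seven-vertex path~\cite{HZC}, and diamond-free even-hole-free graphs satisfy $\chi\le\omega+1$~\cite{KMV}. A \emph{cap} consists of a hole and a vertex whose neighbors on the hole are the two ends of an edge. Chen, Xu, and Xu~\cite{CXX} proved Conjecture~\ref{conj} for cap-free graphs, and they lowered $\frac54$ to $\frac76$ when there is also no $5$-hole.

Let $\cG_q$ be the class of even-hole-free graphs with no odd hole of length at most $2q-1$. Answering a question from~\cite{CXX}, Liu, Sun, and Wang~\cite{LSW} and Deng and Zhu~\cite{DZ} proved that every cap-free $G\in\cG_q$ with $q\ge3$ satisfies
\begin{equation}\label{eq:old}
\chi(G)\le\ceil{\frac{2q+1}{2q}\,\omega(G)}.
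\end{equation}
Equality holds when each vertex of $C_{2q+1}$ is replaced by a clique of a fixed size. Both proofs depend on an explicit construction of the $\{\text{cap},\text{even hole}\}$-free graphs. For the whole class $\cG_q$ we know of no earlier bound better than $2\omega-1$, however large $q$ is. This suggests the following problem, whose second part for $q=2$ is Conjecture~\ref{conj}.

\begin{problem}\label{prob}
Do the graphs in $\cG_q$ satisfy $\chi\le\ceil{(1+O(1/q))\,\omega}$? Do they even satisfy~\eqref{eq:old}?
\end{problem}

Our main result answers the first question affirmatively.

\begin{theorem}\label{thm:main}
Let $q\ge10$ be an integer. Every even-hole-free graph $G$ with no odd hole of length at most $2q-1$ satisfies
\[
\chi(G)\le\omega(G)+\ceil{\frac{\omega(G)}{q-9}}.
\]
\end{theorem}

Taking $q=13$ and $q=\omega(G)+9$ gives the following.

\begin{corollary}
Conjecture~\ref{conj} holds for graphs with no hole of length at most $25$. Moreover, an even-hole-free graph $G$ with no hole of length at most $2\omega(G)+17$ satisfies $\chi(G)\le\omega(G)+1$.
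\end{corollary}

The answer to the second question is negative, so some loss in Theorem~\ref{thm:main} is unavoidable.

\begin{theorem}\label{thm:lower}
For every odd $q\ge3$ there is $\varepsilon_q>0$ such that $\cG_q$ contains graphs $G$ of arbitrarily large clique number with
\[
\chi(G)\ge\Bigl(\frac{2q+1}{2q}+\varepsilon_q\Bigr)\omega(G).
\]
\end{theorem}

For cap-free graphs the value in~\eqref{eq:old} cannot be lowered, but the conclusion can be strengthened.

\begin{theorem}\label{thm:list}
Let $q\ge3$ be an integer. Every cap-free graph $G\in\cG_q$ satisfies
\[
\chi_\ell(G)\le\ceil{\frac{2q+1}{2q}\,\omega(G)},
\]
and this bound is sharp for every $q\ge3$.
\end{theorem}

We do not determine the best bound for $\cG_q$. For large $\omega$, the largest possible value of $(\chi-\omega)/\omega$ lies asymptotically between $1/(2q)$ and $1/(q-9)$, and a factor of about two remains. Theorem~\ref{thm:main} gives nothing new for $q\le10$. We also do not know whether~\eqref{eq:old} holds on $\cG_q$ for even $q$; in particular, Conjecture~\ref{conj} remains open.

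Section~\ref{sec:prelim} contains notation and auxiliary results. In Section~\ref{sec:strip} we show that colorings extend through a long interval subgraph attached only at its ends, which we call a strip. In Section~\ref{sec:main} we find such a strip and prove Theorem~\ref{thm:main}. This part uses neither a decomposition theorem for even-hole-free graphs nor the theorem of~\cite{CS}. Theorems~\ref{thm:lower} and~\ref{thm:list} are proved in Sections~\ref{sec:lower} and~\ref{sec:list}.

\section{Preliminaries}\label{sec:prelim}

We identify an induced subgraph with its vertex set. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$, and let $N[X]=X\cup N(X)$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A \emph{clique cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph. A vertex is \emph{simplicial} if its neighborhood is a clique. A non-complete graph with no clique cutset has no simplicial vertex, and so it is not chordal.

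Let $H$ be a hole and $v\notin H$. We call $v$ a \emph{hat} of $H$ if it has exactly two neighbors in $H$ and they are adjacent. If $v$ has at least three neighbors in $H$, then $(H,v)$ is a \emph{wheel} with \emph{center} $v$. The neighbors of $v$ then divide $H$ into paths, called \emph{sectors}. A sector is \emph{long} if it has at least two edges, in which case it forms a hole with $v$. The first lemma collects standard parity facts.

\begin{lemma}\label{lem:parity}
Let $H$ be a hole in an even-hole-free graph.
\begin{enumerate}[label=\rm(\roman*)]
\item A vertex outside $H$ with a positive even number of neighbors in $H$ is a hat.
\item Let $x\in H$, and let $v\notin H$ have a neighbor in $H$ but none in $H\cap N[x]$. If some $vx$-path has its interior disjoint from $H$ and anticomplete to $H-x$, then $v$ is a hat.
\item Two hats joined by a path whose interior is disjoint from and anticomplete to $H$ have the same neighbors in $H$.
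\item The vertices complete to $H$ form a clique.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the neighbors of the vertex divide $H$ into an even number of paths. Each is an edge or forms a hole with the vertex, and so has odd length. Then $H$ is even.

(ii) We may take the path to be induced. Walk along $H$ from $x$ in both directions, up to the first neighbors $z_1,z_2$ of $v$. If $z_1z_2$ is an edge, then $v$ is a hat. If $z_1=z_2$, we obtain three $xz_1$-paths, any two of which form a hole. In the remaining case we obtain three such $xv$-paths. Two of the three paths have the same parity, which gives an even hole.

(iii) Let $R$ be an induced such path, and suppose that the hats sit on different edges. Deleting these two edges from $H$ leaves two paths whose lengths have the odd sum $|H|-2$. Each forms an induced cycle with $R$, and one of these cycles is even.

(iv) Two nonadjacent such vertices would lie in a $4$-hole.
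\end{proof}

We need two well-known properties of chordal graphs.

\begin{lemma}\label{lem:chordal}
Let $F$ be a chordal graph.
\begin{enumerate}[label=\rm(\roman*)]
\item If $X$ is connected and $B\subseteq N(X)$ is a clique, then some vertex of $X$ is complete to $B$.
\item Suppose that $F$ is connected and not complete, and that all its simplicial vertices lie in $A\cup B$, where $A$ and $B$ are cliques. Then $F$ is the intersection graph of closed subintervals of some interval $[1,n]$, such that the intervals of $A$ contain $1$ and those of $B$ contain $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $x\in X$ with the most neighbors in $B$, and suppose that $b\in B$ is not adjacent to $x$. Take a shortest path in $X$ from $x$ to a neighbor $x'$ of $b$. Every neighbor $b'\in B$ of $x$ is adjacent to $x'$, as otherwise $b$, $b'$ and a final segment of the path form a hole. This contradicts the choice of $x$.

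(ii) Take a clique tree of $F$, that is, a tree on the maximal cliques in which the cliques containing any given vertex form a subtree~\cite{Gav}. Each leaf contains a vertex lying in no other maximal clique. These vertices are simplicial and pairwise nonadjacent. Hence the tree is a path $C_1,\ldots,C_n$, and we may assume that $A\subseteq C_1$ and $B\subseteq C_n$. Represent $v$ by the real interval spanned by $\{i:v\in C_i\}$.
\end{proof}

The next bound is Valencia-Pabon's analysis~\cite{VP} of an algorithm of Tucker~\cite{Tuc}. We include a proof of the form that we use.

\begin{lemma}[Tucker~\cite{Tuc}, Valencia-Pabon~\cite{VP}]\label{lem:arcs}
Let $p,w\ge1$. Consider a finite family of closed arcs of a circle in which every point lies in at most $w$ arcs, and no $p+1$ or fewer arcs cover the circle. Its intersection graph is $(w+\lceil w/p\rceil)$-colorable.
\end{lemma}

\begin{proof}
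View the circle as $\mathbb R/\mathbb Z$, and lift the arcs to intervals $J_1,J_2,\ldots$ as follows. Choose $J_1$ arbitrarily. Let $J_{i+1}$ be a lift of an unused arc that starts as early as possible after the end of $J_i$. Let $s_i$ be the left end of $J_i$. We have $s_i<s_1+w$ for all $i$. Otherwise, by the greedy choice, each of $s_i-1,\ldots,s_i-w$ lies in an earlier interval, and $w+1$ arcs share a point.

Cut the sequence into blocks: a block that starts at $\sigma$ takes all further intervals that end before $\sigma+1$. The arcs of one block are disjoint. Let block $c$ start at $\sigma_c$, and put $\tau_c=\sigma_c-c$. The first interval of block $c+1$, shifted by $-(c+1)$, starts at $\tau_{c+1}$ and ends at or after $\tau_c$. So if $\tau_{c+n}\le\tau_c-1$, then $n$ arcs cover the circle. It follows that $\sigma_{c+n}>\sigma_c+n-1$ for $1\le n\le p+1$.

The number $k=w+\lceil w/p\rceil$ is a sum of $\lceil w/p\rceil$ positive integers, each at most $p+1$. If there were $k+1$ blocks, we would get $\sigma_{k+1}>\sigma_1+w$, a contradiction.
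\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:list}. A \emph{clique blowup} of $F$ replaces each vertex by a nonempty clique, its \emph{bag}. Two bags are complete to each other if their vertices are adjacent in $F$, and anticomplete otherwise.

Let $x,y,z$ be consecutive vertices of a hole in $F$. To \emph{add an ear on $xyz$} is to add the interior of an induced $xz$-path $P$, where the new vertices have no neighbors in $F-\{x,y,z\}$. The ear is \emph{good} if
\begin{enumerate}[label=(E\arabic*)]
\item $y$ has an odd number of neighbors in $P$;
\item $F$ has no wheel $(H,v)$ with $x,y,z\in H$ and $v$ adjacent to $y$; and
\item $F$ has no wheel $(H,y)$ with $x,z\in H$.
\end{enumerate}

\begin{lemma}[\cite{CSHV,CCKV00}; see {\cite[Corollary 2.4]{LSW}}]\label{lem:capfree}
Let $G$ be a non-complete $\{\text{cap},\text{even hole}\}$-free graph with no clique cutset and no universal vertex. Then $G$ is a clique blowup of a triangle-free graph that arises from an odd hole by adding good ears one at a time.
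\end{lemma}

\begin{lemma}[Chen--Xu; see {\cite[Lemma 2.3]{LSW}}]\label{lem:cycle}
A clique blowup $G$ of $C_{2n+1}$, where $n\ge2$, satisfies $\chi(G)\le\lceil\frac{2n+1}{2n}\omega(G)\rceil$. Equality holds if all bags have the same size.
\end{lemma}

\begin{lemma}[Liu--Sun--Wang~{\cite[Lemma 3.2]{LSW}}]\label{lem:two}
Let $q\ge3$. Let $H$ be a clique blowup of two odd holes of length at least $2q+1$ glued along an edge $yz$. Let $Y$ be the bag of $y$, and let $X,X'$ be the bags of the neighbors of $y$ other than $z$. If $w\ge\omega(H)$ and $k=w+\lceil w/(2q)\rceil$, then each $k$-coloring of $X\cup Y\cup X'$ extends to a $k$-coloring of $H$.
\end{lemma}

\begin{lemma}[Galvin~\cite{Gal}; see also~\cite{BKW}]\label{lem:galvin}
Let $M$ be a bipartite multigraph with a linear order on the edges at each vertex. For an edge $f$, let $d(f)$ be the number of edges preceding $f$ at one end plus the number preceding it at the other. If every edge $f$ has a list of more than $d(f)$ colors, then $M$ has a proper edge-coloring from these lists.
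\end{lemma}

\section{Extending a coloring through a strip}\label{sec:strip}

Let $r\ge5$. An \emph{$r$-strip} in $G$ is an induced subgraph $F$, represented as the intersection graph of closed intervals $I_v$, together with real numbers $\alpha<\beta$, such that
\begin{enumerate}[label=(S\arabic*)]
\item every $I_v$ meets $[\alpha,\beta]$;
\item the set $X=\{v\in F:I_v\subseteq(\alpha,\beta)\}$ satisfies $N(X)\subseteq F$; and
\item the intervals that do not contain $[\alpha,\beta]$ cover $[\alpha,\beta]$, but no $r-1$ or fewer of them do.
\end{enumerate}
We call $X$ the \emph{interior} of the strip. It is nonempty by (S3). The next proof closes the strip into a circle, an idea used for interval graphs by Halld\'orsson and Konrad~\cite{HK}.

\begin{lemma}\label{lem:extend}
Let $p\ge1$, and let $X$ be the interior of a $(p+4)$-strip in $G$. If $w\ge\omega(G)$ and $k=w+\lceil w/p\rceil$, then every $k$-coloring of $G-X$ extends to a $k$-coloring of $G$.
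\end{lemma}

\begin{proof}
Restrict all intervals to $[\alpha,\beta]$; this does not change $F$. Let $U$ be the set of vertices whose interval is now $[\alpha,\beta]$. It is a clique complete to $F-U$. Discard $U$ and its colors, and put $w'=w-|U|$. Every point lies in at most $w'$ remaining intervals, and at least $w'+\lceil w'/p\rceil$ colors remain.

Let $A$ and $B$ be the sets of remaining vertices whose intervals contain $\alpha$ and $\beta$, respectively. They contain all remaining colored neighbors of $X$. Fix a set $\Gamma$ of $w'$ remaining colors that includes the colors of $B$. Let $I=[\alpha,\gamma]$ be a longest interval of $A$. Choose $\alpha'\in(\gamma,\beta)$ so that no endpoint lies in $(\gamma,\alpha']$.

Let $X_1$ be the set of vertices of $X$ whose intervals meet $I$. By (S3), $A\cup X_1$ is anticomplete to $B$. Color $X_1$ greedily with colors from $\Gamma$, in order of left ends. This is possible because the colored neighbors of the current vertex all contain its left end, so there are at most $w'-1$ of them.

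Let $A'\subseteq X_1$ be the set of vertices whose intervals contain $\alpha'$. The uncolored intervals lie in $(\alpha',\beta)$, and their colored neighbors lie in $A'\cup B$. Restrict the intervals to $[\alpha',\beta]$, and identify $\alpha'$ with $\beta$ to form a circle. Whenever a vertex of $A'$ and a vertex of $B$ have the same color, merge their intervals into one arc. The arcs through the identified point have distinct colors from $\Gamma$. So every point of the circle lies in at most $w'$ arcs.

Suppose that at most $p+1$ arcs cover the circle. Undo the merging, and keep only a longest interval at $\alpha'$ and a longest interval at $\beta$, along with the intervals inside $(\alpha',\beta)$. We obtain at most $p+2$ intervals covering $[\alpha',\beta]$. The corresponding original intervals, together with $I$, cover $[\alpha,\beta]$. This contradicts (S3).

By Lemma~\ref{lem:arcs}, the arcs can be colored with the remaining colors. The arcs through the identified point receive distinct colors, so after a permutation of the colors they have their prescribed ones. This gives the required extension.
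\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The work lies in the following structural statement.

\begin{theorem}\label{thm:strip}
Let $q\ge10$. Every non-complete graph in $\cG_q$ with no clique cutset has a $(q-5)$-strip.
\end{theorem}

Until this is proved, fix such a graph $G$ and put $r=q-5$. A \emph{hub} is a nonempty set $K$ that induces a connected graph of diameter at most two. The next two notions are relative to a given hub $K$.

A \emph{handle} is an induced path $P=p_1\ldots p_m$ in $G-N[K]$ for which there are $a,b\in N(K)$, its \emph{feet}, such that one of the following holds:
\begin{itemize}
\item $ap_1\ldots p_mb$ is an induced path;
\item $a,p_1,\ldots,p_m,b$ form a hole in this cyclic order, where $a=b$ is allowed.
\end{itemize}
In the first case, at most three vertices of $K$ complete the path to a hole. So in both cases
\begin{equation}\label{eq:m}
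m\ge2q-4.
\end{equation}
A handle is \emph{minimal} if none of its proper subpaths is a handle.

A \emph{pocket} is a pair $(X,B)$ of disjoint subsets of $V(G)\setminus N[K]$ such that $B$ is a clique, $X\cup B$ is chordal, and $N(X)\subseteq B\cup N(K)$. It \emph{contains a handle} if $X\cup B$ does.

\begin{lemma}\label{lem:minimal}
If $P=p_1\ldots p_m$ is a minimal handle, then every $u\in N(K)$ with a neighbor in the interior of $P$ is complete to $P$.
\end{lemma}

\begin{proof}
Let $a,b$ be the feet, and let $p_h$ be the last neighbor of $u$ on $P$. Then $h>1$. If $h<m$, then $p_h\ldots p_m$ is a handle with feet $u,b$. So $u$ is adjacent to $p_m$, and likewise to $p_1$. If $u$ is not complete to $P$, then some proper subpath between two consecutive neighbors of $u$ is a handle with both feet equal to $u$.
\end{proof}

Let $(X,B)$ be a pocket, and let $Z=z_0z_1\ldots z_{r+1}$ be an induced path in $X\cup B$. A \emph{shortcut} of $Z$ is a $z_0z_{r+1}$-path in $X\cup B$ with fewer than $r$ internal vertices, each of which lies in $N[\{z_1,\ldots,z_r\}]$ and is not adjacent to both $z_0$ and $z_{r+1}$.

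\begin{lemma}\label{lem:tostrip}
Let $(X,B)$ be a pocket that contains no handle, with $X$ connected and $B=N(X)\setminus N(K)$. Let $Z=z_0\ldots z_{r+1}\subseteq X\cup B$ be a subpath of a minimal handle. If $Z$ has no shortcut, then $G$ has an $r$-strip.
\end{lemma}

\begin{proof}
Put $A=N(X)\cap N(K)$ and $F=N[X]=X\cup A\cup B$. The set $A$ is a clique, since an induced path through $X$ between two nonadjacent vertices of $A$ would give a handle. A hole in $F$ would meet $A$ in one vertex or in two consecutive vertices, and the rest of it would be a handle. So $F$ is chordal. Since $G$ has no simplicial vertex, all simplicial vertices of $F$ lie in $A\cup B$. Represent $F$ by intervals as in Lemma~\ref{lem:chordal}(ii).

The intervals of $z_0$ and $z_{r+1}$ are disjoint. Let $\alpha<\beta$ be the ends of the gap between them, and let $F'$ consist of the vertices of $F$ whose intervals meet $[\alpha,\beta]$. Then (S1) holds for $F'$. An interval inside $(\alpha,\beta)$ belongs to a vertex of $X$, so (S2) holds too.

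An interval contains $[\alpha,\beta]$ exactly when its vertex is adjacent to both $z_0$ and $z_{r+1}$. The intervals of $z_1,\ldots,z_r$ cover $[\alpha,\beta]$, and none contains it. Now suppose that fewer than $r$ intervals of $F'$ cover $[\alpha,\beta]$, none of them containing it. Their vertices lie in $N[\{z_1,\ldots,z_r\}]$, and by Lemma~\ref{lem:minimal} they are not in $A$. Together with $z_0$ and $z_{r+1}$ they form a connected set, which contains a shortcut. This contradiction proves (S3).
\end{proof}

\begin{lemma}\label{lem:pocket}
If some pocket contains a handle, then $G$ has an $r$-strip.
\end{lemma}

\begin{proof}
Choose such a pocket $(X,B)$ with $|X|$ minimum. Let $X_0$ be any component of $X$, and put $B_0=N(X_0)\cap B$. Then the pocket $(X_0,B_0)$ contains no handle. Indeed, by Lemma~\ref{lem:chordal}(i), some $x\in X_0$ is complete to $B_0$, and $(X_0\setminus\{x\},B_0\cup\{x\})$ is a pocket with the same union and a smaller first set.

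Let $P=p_1\ldots p_m$ be a shortest handle in $X\cup B$, with feet $a,b$. By the previous paragraph $P$ meets $B$, and it does so in one vertex or in two consecutive vertices. By~\eqref{eq:m} and symmetry, we may assume that $p_1,\ldots,p_{q-3}$ lie in one component $X_0$ of $X$. Then
\[
Z=p_2\ldots p_{q-2}
\]
lies in $X_0\cup B_0$ and has $r+2$ vertices. By Lemma~\ref{lem:tostrip}, it suffices to show that $Z$ has no shortcut.

\begin{claim}\label{cl:cone}
If $u\in(X\cup B)\setminus P$ is adjacent to $a$ or $b$, and to some $p_i$ with $3\le i\le m-2$, then $u$ is complete to $P$.
\end{claim}
\begin{subproof}
By symmetry, assume that $u$ is adjacent to $a$. Let $p_h$ be its last neighbor on $P$. The path $P'=up_h\ldots p_m$ is shorter than $P$, because $h\ge3$. If $u$ is not adjacent to $b$, then $P'$ is a handle with feet $a,b$. So $u$ is adjacent to $b$. If $h<m$, then $P'$ is a handle with both feet equal to $b$. So $u$ is adjacent to $p_m$, and by the symmetric argument to $p_1$. As $X\cup B$ is chordal, $u$ is complete to $P$.
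\end{subproof}

Suppose that $Z$ has a shortcut. Each of its vertices either lies in $Z$, or has a neighbor among $p_3,\ldots,p_{q-3}$ and is not complete to $P$. By Claim~\ref{cl:cone}, none of them is adjacent to $a$ or $b$. Replacing $Z$ by the shortcut gives a connected set of fewer than $m$ vertices. An induced $p_1p_m$-path in this set is a handle with feet $a,b$, contrary to the choice of $P$.
\end{proof}

It remains to find a suitable hub. We use the familiar device of growing a connected set for as long as possible.

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Suppose first that $G-N[y]$ is chordal for every vertex $y$. Choose a non-universal vertex $y$, put $K=\{y\}$, and let $X$ be a component of $G-N[y]$. Then $(X,\emptyset)$ is a pocket. Since $N(X)$ is not a clique, this pocket contains a handle, and Lemma~\ref{lem:pocket} applies.

So we may choose a maximal nonempty connected set $S$ such that $C=V(G)\setminus N[S]$ is not chordal. Put $T=N(S)$. Any two vertices of $T$ are joined by a path with interior in $S$, and $S$ is anticomplete to $C$. By maximality,
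\begin{equation}\label{eq:max}
C\setminus N(t)\text{ is chordal for every }t\in T.
\end{equation}
Let $H$ be a shortest hole in $C$. By~\eqref{eq:max}, every vertex of $T$ has a neighbor in $H$. The cutset $T$ is not a clique, so by Lemma~\ref{lem:parity}(iv) some $v\in T$ is not complete to $H$. Among such vertices, choose $v$ not to be a hat of $H$ if possible. Define
\[
K=\begin{cases}
\{v\}\cup(H\cap N[h])&\text{if $h$ is the only neighbor of $v$ in $H$},\\
\{v\}\cup(H\cap N(v))&\text{otherwise.}
\end{cases}
\]
Then $K$ is a hub. It meets $H$, and it contains $v$ and all neighbors of $v$ in $H$. The set $Y=C\setminus N[K]$ is chordal by~\eqref{eq:max}.

If $v$ has at most two neighbors in $H$, then $|H\cap N[K]|\le5$. Otherwise $v$ has a long sector; this has at least $2q$ vertices, only four of which are in $N[K]$. In either case $H\setminus N[K]$ is nonempty, and each of its components is a handle. If $T\subseteq N[K]$, then $(Y,\emptyset)$ is a pocket containing a handle, and we are done. So assume that $T\setminus N[K]\ne\emptyset$.

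\begin{claim}\label{cl:hats}
The vertex $v$ is not a hat of $H$. All vertices of $T\setminus N[K]$ are hats of $H$ on one and the same edge $e=h_1h_2$, and $e\cap K=\emptyset$.
\end{claim}
\begin{subproof}
Let $t\in T\setminus N[K]$. It has no neighbor in $K\cap H$, so it is not complete to $H$. If $v$ is a hat, then so is $t$ by the choice of $v$. By Lemma~\ref{lem:parity}(iii) they have the same neighbors in $H$, which is impossible. So $v$ is not a hat.

If $v$ has only one neighbor $h$ in $H$, apply Lemma~\ref{lem:parity}(ii) to a $th$-path with interior in $S\cup\{v\}$. It shows that $t$ is a hat. Otherwise $(H,v)$ is a wheel, and all neighbors of $t$ in $H$ are interior to long sectors. For a long sector $Q$, apply Lemma~\ref{lem:parity}(ii) to the hole $Q\cup\{v\}$ and a $tv$-path through $S$. It shows that $t$ has zero or two neighbors in $Q$. So $t$ is a hat by Lemma~\ref{lem:parity}(i). The claim now follows from Lemma~\ref{lem:parity}(iii).
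\end{subproof}

\begin{claim}\label{cl:pocket}
Let $X$ be a component of $Y\setminus N[e]$ that meets $H$, and put $B=N(X)\setminus N(K)$. Then $B\subseteq Y$, and $(X,B)$ is a pocket.
\end{claim}
\begin{subproof}
Suppose that some $t\in T\setminus N[K]$ has a neighbor in $X$. Let $R$ be a shortest path from $t$, with all other vertices in $X$, to a vertex $x\in X$ that has a neighbor in $H$. Then $R$ is disjoint from $H$, and its interior is anticomplete to $H$. Also $x$ has no neighbor in $e\cup K$. For $i=1,2$, let $Q_i$ be the subpath of $H$ that starts at $h_i$, leads away from $h_{3-i}$, and stops at the first neighbor of $x$. Then $R\cup Q_i$ is a hole.

Every vertex of $H$ outside $Q_1\cup Q_2$ is adjacent to $x$. Indeed, if $x$ has at most two neighbors in $H$, there is no such vertex, by Lemma~\ref{lem:parity}(i). If it has at least three, then $Q_1\cup Q_2\cup\{x\}$ is a hole in $C$. By the choice of $H$, this hole omits only one vertex of $H$, which must be the third neighbor of $x$. A common vertex of $Q_1$ and $Q_2$ is also adjacent to $x$. Since $x$ has no neighbor in $K$, each neighbor of $v$ in $H$ lies in exactly one of $Q_1,Q_2$.

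Now $v$ has no neighbor in $R\cup e$. Apply Lemma~\ref{lem:parity}(ii) to the hole $R\cup Q_i$ and a $vt$-path through $S$. It shows that $v$ has zero or two neighbors in $Q_i$. By Lemma~\ref{lem:parity}(i), $v$ is a hat of $H$, contrary to Claim~\ref{cl:hats}.

Thus $B\cap T=\emptyset$, so $B\subseteq Y$ and $X\cup B$ is chordal. Every vertex of $B$ lies in $N(e)$. Two nonadjacent vertices of $B$ would be joined by an induced path through $X$ and by an induced path through $e$. These would form a hole in $C\setminus N(v)$, contrary to~\eqref{eq:max}. So $B$ is a clique.
\end{subproof}

Let $P=p_1\ldots p_m$ be a shortest handle contained in $H$. It is minimal and lies in $Y$. The set $H\setminus P$ contains a vertex $h\in K$, and $h\notin e$. Hence $P\cap N[e]$ is a subpath of $P$ with at most four vertices, possibly empty. By~\eqref{eq:m} and symmetry, we may assume that $p_1,\ldots,p_{q-4}\notin N[e]$. Let $X$ be the component of $Y\setminus N[e]$ containing these vertices, and let $(X,B)$ be the pocket of Claim~\ref{cl:pocket}. If it contains a handle, then Lemma~\ref{lem:pocket} applies, so assume that it does not.

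The path $Z=p_1\ldots p_{q-3}$ lies in $X\cup B$ and has $r+2$ vertices. Suppose that it has a shortcut. The shortcut lies in $Y$, and so it is anticomplete to $h$. Substitute it for $Z$ in the path $H-h$. We get a connected subset of $C$ with fewer than $|H|-1$ vertices, in which the only neighbors of $h$ are its two neighbors on $H$. A shortest path between these two in the set forms with $h$ a hole in $C$ shorter than $H$, a contradiction. So $Z$ has no shortcut, and Lemma~\ref{lem:tostrip} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $w$, and put $p=q-9$ and $k=w+\lceil w/p\rceil$. We show by induction on $|V(G)|$ that every $G\in\cG_q$ with $\omega(G)\le w$ is $k$-colorable. This is clear if $G$ is complete. If $G$ has a clique cutset, color the two sides by induction and permute colors so that they agree on the cutset. Otherwise Theorem~\ref{thm:strip} gives a $(p+4)$-strip with nonempty interior $X$. By induction $G-X$ has a $k$-coloring, and Lemma~\ref{lem:extend} extends it to $G$.
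\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Our examples are weighted versions of the line graph of a tree with one added vertex. Graphs of this type occur as basic graphs in the decomposition of even-hole-free graphs~\cite{CCKV02}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $q=2m-1$ with $m\ge2$. We build an edge-weighted tree $T$. Start with vertices $c_1,\ldots,c_m$ and $2m+1$ \emph{anchors} $a_0,\ldots,a_m,a'_1,\ldots,a'_m$. For each $i\in[m]$, join $c_i$ to $a_{i-1}$, $a_i$ and $a'_i$ by edges of weights $m-i+1$, $i$ and $m$, respectively. The total weight is now $2m+1$ at each $c_i$ and $m$ at each anchor. Attach to every anchor a new path with $2m-2$ edges, whose weights, read from the anchor, are
\[
m+1,\ m,\ m+1,\ m,\ \ldots,\ m+1,\ m.
\]
The total weight is then $m$ at each leaf of $T$ and $2m+1$ at every other vertex.

Let $t\ge1$, and obtain a multigraph $M$ by replacing each edge of weight $j$ with $jt$ parallel edges. Let $G$ consist of the line graph of $M$ and a clique $Y$ of size $(m+1)t$, where $Y$ is complete to the edges at the leaves of $T$ and anticomplete to all other edges. Then $\omega(G)=(2m+1)t$.

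The graph $G-Y$ is chordal, and the vertices of $Y$ have equal closed neighborhoods. So every hole of $G$ has exactly one vertex in $Y$, and the rest of it corresponds to a path between two leaves of $T$. Such a path has an even number of edges, at least $2(2m-2)+2=2q$. Hence $G\in\cG_q$.

Let $R$ be the side of the bipartition of $T$ that contains $c_1,\ldots,c_m$. It contains no leaf, and
\[
|R|=m+(2m+1)(m-1)=2m^2-1.
\]
Therefore $M$ has $|R|\,\omega(G)$ edges. The other side has $(2m+1)(m-1)=|R|-m$ vertices that are not leaves.

In a $k$-coloring of $G$, each color induces a matching of $M$, which has at most $|R|$ edges. For each of the $(m+1)t$ colors used on $Y$, the matching avoids the leaves, and so it has at most $|R|-m$ edges. Thus $|R|\,\omega(G)\le k|R|-m(m+1)t$. Using the identity $2q\,m(m+1)=(2m+1)(2m^2-1)+1$, we obtain
\[
\chi(G)\ge\omega(G)+\frac{m(m+1)t}{2m^2-1}
=\Bigl(\frac{2q+1}{2q}+\frac1{2q(2m+1)(2m^2-1)}\Bigr)\omega(G).
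\]
Since $t$ is arbitrary, the theorem follows.
\end{proof}

For example, $q=3$ and $t=6$ give an even-hole-free graph with no $5$-hole, $\omega=30$ and $\chi\ge36$, whereas $\lceil\frac76\cdot30\rceil=35$.

\section{Proof of Theorem~\ref{thm:list}}\label{sec:list}

Colors from lists cannot be permuted across a clique cutset. We therefore prove that a precolored clique extends. For this we need the two holes of Lemma~\ref{lem:two} to stay away from a prescribed edge.

\begin{lemma}\label{lem:rooted}
Let $F$ be a triangle-free graph that arises from a hole by adding at least one good ear, one at a time, and let $f$ be an edge of $F$. Then there are an induced path $x_0\ldots x_b$, a vertex $y$ outside it, and an index $0<a<b$ such that
\begin{itemize}
\item the neighbors of $y$ on the path are $x_0,x_a,x_b$; and
\item none of $x_1,\ldots,x_{b-1}$ is an end of $f$ or has a neighbor outside $\{y,x_0,\ldots,x_b\}$.
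\end{itemize}
\end{lemma}

\begin{proof}
Let $F_0$ be the initial hole, and let $F_i$ arise from $F_{i-1}$ by adding the ear $P_i$, for $1\le i\le d$. We call certain holes \emph{faces}. The hole $F_0$ is a face. If $P_i$ is added on $xyz$, it creates one face for each subpath of $P_i$ between consecutive neighbors of $y$, namely this subpath together with $y$. If $xyz$ lies in an earlier face $\Phi_i$, then by (E1) the set $W_i=\Phi_i\cup P_i$ induces a wheel with center $y$. The holes formed by $y$ and the sectors of this wheel are $\Phi_i$ and the new faces.

\begin{claim}\label{cl:face}
Every ear is added on a path that lies in an earlier face.
\end{claim}
\begin{subproof}
Let $P_j$ be the first exception, added on $xyz$, and let $i$ be least with $x,y,z\in F_i$. Then $1\le i<j$. Let $P_i$ be added on $x'y'z'$, and put $D=\{x',y',z'\}$.

Suppose that $x,y,z\in P_i\cup\{y'\}$. Since $xyz$ is in no face, either $y=y'$, or $xyz$ is a subpath of $P_i$ and $y$ is adjacent to $y'$. The wheel $W_i$ then violates (E3) or (E2) for $P_j$. So we may assume that $x$ is interior to $P_i$, that $z\in F_{i-1}\setminus D$, and consequently that $y\in D$.

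Let $A$ initially be the interior of $P_i$. For $l=i+1,\ldots,j-1$ in turn, add the interior of $P_l$ to $A$ if the path on which $P_l$ is added meets $A$. These paths lie in faces. By induction on $l$, every face meeting $A$ lies in $A\cup D$, and $A$ has no neighbors outside $D$. Hence $D$ separates $x\in A$ from $z$ in $F_{j-1}$.

Let $H$ be a hole of $F_{j-1}$ containing $xyz$. The path $H-y$ has an internal vertex in $D$, and this vertex is not adjacent to $y$. So it and $y$ are $x'$ and $z'$ in some order, and $y'\notin H$. The $x'z'$-subpath of $H$ through $z$ avoids $A$. With $P_i$ it forms a hole that contains $xyz$ and at least three neighbors of $y'$. As $y'$ is adjacent to $y$, this violates (E2) for $P_j$.
\end{subproof}

For $i\ge2$, join $W_i$ to the wheel $W_j$ whose ear created $\Phi_i$, or to $W_1$ if $\Phi_i=F_0$. Since $W_i\cap F_{i-1}=\Phi_i$, this gives a tree decomposition of $F$. Two adjacent wheels intersect in a face, which in each of them consists of the center and one sector.

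If $d\ge2$, fix a wheel containing $f$. Let $W$ be a different wheel that is a leaf of the tree, and let $\Phi$ be its intersection with its neighbor. If $d=1$, let $W=W_1$ and let $\Phi$ be a face containing $f$. In both cases, the vertices of $W\setminus\Phi$ have all their neighbors in $W$ and are not ends of $f$. The wheel $W$ has at least three sectors, all long. Take its center as $y$, and the union of two consecutive sectors not contained in $\Phi$ as $x_0\ldots x_b$.
\end{proof}

We use Lemma~\ref{lem:galvin} in the following form. Let $X_0,\ldots,X_b$ be consecutive bags along a path, with $X_0$ and $X_b$ already colored. Give each clique $N_i=X_{i-1}\cup X_i$ a linear order, so that $X_0$ comes first in $N_1$ and $X_b$ comes first in $N_b$. For $u\in X_i$ with $0<i<b$, let $d(u)$ be the number of its predecessors in $N_i$ plus the number in $N_{i+1}$. Then
\begin{equation}\label{eq:kernel}
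\text{the coloring extends to $X_1,\ldots,X_{b-1}$ if each $u$ has a list of more than $d(u)$ colors.}
\end{equation}
To see this, delete $X_0$ and $X_b$ and remove their colors from the lists of their neighbors. Each $d(u)$ drops by at least the number of colors that $u$ loses. What remains is the line graph of a path with parallel edges, whose vertices are $N_1,\ldots,N_b$, and Lemma~\ref{lem:galvin} applies.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We prove a stronger statement by induction on $|V(G)|$. Let $G\in\cG_q$ be cap-free, let $w\ge\omega(G)$, and let every vertex have a list of at least $k=w+\lceil w/(2q)\rceil$ colors. Then every list coloring of a clique $Q$ extends to a list coloring of $G$.

By coloring further vertices greedily, we may assume that $Q$ is a maximal clique. We may also assume that $G$ is not complete. If $G$ has a clique cutset, first color a side containing $Q$, and then extend from the cutset to the other side. If $G$ has a universal vertex, this vertex lies in $Q$; delete it and its color, and use induction with $w-1$. So by Lemma~\ref{lem:capfree}, $G$ is a clique blowup of a triangle-free graph $F$ built from an odd hole by good ears. The clique $Q$ is the union of the bags of an edge $f$ of $F$.

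Suppose first that $F$ is a hole. Write its bags as $X_0,\ldots,X_{2n}$, where $Q=X_0\cup X_{2n}$ and $n\ge q$. By Lemma~\ref{lem:cycle}, there is an auxiliary coloring $\varphi\colon V(G)\to[k]$. Permute its colors so that $X_0$ has the smallest colors and $X_{2n}$ the largest. Order $N_i$ by increasing $\varphi$ for odd $i$, and by decreasing $\varphi$ for even $i$. Then
\[
d(u)\le(\varphi(u)-1)+(k-\varphi(u))=k-1,
\]
and~\eqref{eq:kernel} gives the extension. (List colorings of such blowups were studied, as edge-colorings of multicircuits, by Woodall~\cite{Woo}.)

Otherwise take $y$ and $x_0\ldots x_b$ from Lemma~\ref{lem:rooted}, with bags $Y$ and $X_0,\ldots,X_b$. The cycles $yx_0\ldots x_a$ and $yx_a\ldots x_b$ are odd holes of length at least $2q+1$. In particular $a$ is odd and $b$ is even. By induction, the coloring of $Q$ extends to $G-(X_1\cup\cdots\cup X_{b-1})$. Remove the colors of $Y$ from the lists of $X_a$. These lists still have at least $\rho=k-|Y|$ colors.

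By Lemma~\ref{lem:two}, there is an auxiliary $k$-coloring $\varphi$ of $Y\cup X_0\cup\cdots\cup X_b$ with
\[
\varphi(Y)=[k]\setminus[\rho],\qquad
\varphi(X_0)=\{1,\ldots,|X_0|\},\qquad
\varphi(X_b)=\{\rho-|X_b|+1,\ldots,\rho\}.
\]
Put $\psi(u)=\rho+1-\varphi(u)$ if $\varphi(u)\le\rho$, and $\psi(u)=\varphi(u)$ otherwise. Then $\psi$ is also a $k$-coloring, and it gives $X_b$ the smallest colors. Order the cliques as follows:
\begin{itemize}
\item for $i\le a$, order $N_i$ by increasing $\varphi$ if $i$ is odd, and by decreasing $\varphi$ if $i$ is even;
\item for $i>a$, order $N_i$ by increasing $\psi$ if $i$ is even, and by decreasing $\psi$ if $i$ is odd.
\end{itemize}
Thus $X_0$ comes first in $N_1$, and $X_b$ comes first in $N_b$. For $u\in X_i$ with $0<i<b$ and $i\ne a$, the cliques $N_i$ and $N_{i+1}$ are ordered oppositely by the same coloring, so $d(u)\le k-1$. For $u\in X_a$ we have $\varphi(u)\le\rho$. Since $N_a$ is ordered by increasing $\varphi$ and $N_{a+1}$ by increasing $\psi$,
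\[
d(u)\le(\varphi(u)-1)+(\psi(u)-1)=\rho-1.
\]
So~\eqref{eq:kernel} extends the list coloring to $G$, and the upper bound follows.

A clique blowup of $C_{2q+1}$ with equal bags is cap-free and lies in $\cG_q$. It attains the bound by Lemma~\ref{lem:cycle}, because $\chi_\ell\ge\chi$.
\end{proof}

\end{document}
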